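\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eref}[1]{(\ref{e.#1})}
\newcommand{\tref}[1]{Theorem \ref{t.#1}}
\newcommand{\lref}[1]{Lemma \ref{l.#1}}
\newcommand{\pref}[1]{Proposition \ref{p.#1}}
\newcommand{\sref}[1]{Section \ref{s.#1}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\grad}{\nabla}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A short proof of delayed coercivity for the G-equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feldman proved that the G-equation in an incompressible, mean zero,
space-time stationary ergodic flow becomes coercive after a finite waiting
time, which he bounded explicitly through the space-time averages of the flow.
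We give a short proof of this theorem. Instead of filling a fixed box, we
follow the reachable set inside a ball which expands slightly faster than the
flame. The Euclidean isoperimetric inequality then shows that the reachable
set occupies nearly all of that ball. The argument also gives any speed below
the laminar one, and improves the dependence on the amplitude of the flow.
\end{abstract}

\maketitle

\section{Introduction}

We study the G-equation
\begin{equation}\label{e.geqn}
 \partial_t u + V(t,x)\cdot\grad u = |\grad u|, \qquad (t,x)\in\R\times\R^d,
\end{equation}
which describes a flame front advancing at unit speed relative to a moving
fluid. Throughout the paper the fluid velocity satisfies
\begin{equation}\label{e.standing}
 V \hbox{ is Lipschitz continuous}, \qquad |V|\le M, \qquad \grad\cdot V=0 .
\end{equation}
When $M>1$ the Hamiltonian need not be coercive, since the fluid can push the
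front backward. The question is whether the front still spreads in every
direction at large scales, if the averages of $V$ are small there.

The question is best phrased in terms of control. A \emph{controlled
trajectory} is an absolutely continuous curve with
\[ \dot X_s = V(s,X_s)+\alpha_s, \qquad |\alpha_s|\le 1
   \quad\hbox{for a.e. } s. \]
The \emph{reachable set} $R_t(t_0,x_0)$ consists of the positions $X_t$ of all
controlled trajectories with $X_{t_0}=x_0$. We allow $t<t_0$ as well as
$t\geq t_0$.

To measure the averages of $V$, let
$Q_r(t,x)=(t,x)+(-\frac r2,\frac r2)^{1+d}$, and write $(V)_Q$ for the mean of
$V$ over a space-time cube $Q$. Following \cite{Feldman}, for an integer
$N\geq1$ and $\ep>0$ we put
\begin{equation}\label{e.en}
 E_N[V;Q_r(t,x)]=\max_{j\in\Z^{1+d},\ |j|_\infty<N/2}
 \big|(V)_{Q_{r/N}((t,x)+jr/N)}\big|
\end{equation}
and, with $\sup\emptyset=0$,
\[ r^*_{N,\ep}(t,x)=\sup\{r>0:\ E_N[V;Q_r(t,x)]\ge\ep\}. \]
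Our purpose is to give a simple proof of the following result.

\begin{theorem}[Feldman {\cite[Theorem 1]{Feldman}}]\label{t.main}
There are constants $c(d),C(d)>0$ with the following property. Let $V$ be a
space-time stationary ergodic random field satisfying \eref{standing} and
$\E[V]=0$. Set $\ep=C^{-1}M^{-(d-1)}$, $N=\lceil CM^{5d+2}\rceil$ and
$T=Cr^*_{N,\ep}$. Then $T$ is almost surely finite, and
\[ B_{c|t-t_0|}(x_0)\subset R_t(t_0,x_0)
   \quad\hbox{whenever}\quad |t-t_0|\ge T(t_0,x_0). \]
\end{theorem}

The idea can be seen in a formal computation. Write $R_t=R_t(0,0)$. By
incompressibility, the volume of $R_t$ grows at a rate equal to its perimeter,
so the isoperimetric inequality gives the known bound $|R_t|\ge|B_t|$. To
find out where this volume lies, intersect $R_t$ with a ball of growing radius
$\rho(t)$:
\[ \frac{d}{dt}|R_t\cap B_{\rho(t)}|
   =\int_{\partial R_t\cap B_{\rho(t)}} dS
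   +\int_{R_t\cap\partial B_{\rho(t)}}\big(\rho'(t)-V\cdot n\big)\,dS. \]
Take $\rho'=1+\ep$. If $V$ may be replaced in the last integral by its local
averages, and these are at most $\ep$, then the right side is at least the
\emph{whole} perimeter of $R_t\cap B_{\rho(t)}$. The intersection therefore
obeys the same lower bound $|B_t|$ as $R_t$ itself, and $|B_t|$ is nearly the
full volume of $B_{\rho(t)}$. The same is true of the set reachable backward
in time from a target. When the two balls overlap substantially, the two sets
must meet, and the target can be reached.

With a smooth cutoff in place of the ball, this computation becomes a proof of
a stronger, deterministic statement.

\begin{theorem}\label{t.det}
For each $c\in(0,1)$ there are $\ep_0,C_0>0$, depending only on $c$ and $d$,
such that the following holds. If $V$ satisfies \eref{standing},
$0<\ep\le\ep_0$ and $N\ge C_0(M+2)^{3d+2}$, then
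\[ B_{c|t-t_0|}(x_0)\subset R_t(t_0,x_0)
   \quad\hbox{whenever}\quad |t-t_0|\ge r^*_{N,\ep}(t_0,x_0). \]
\end{theorem}

Thus $\ep$ can be taken independent of $M$, the exponent $5d+2$ can be lowered
to $3d+2$, and $c$ can be taken close to $1$.

\subsection{Literature}
Homogenization of the G-equation was established for periodic flows in
\cite{CNS,XinYu}, and for steady random flows in \cite{NolenNovikov,CS}. The
article \cite{XYR} surveys the subject. The works closest to this one are
those of Burago, Ivanov and Novikov \cite{BIN0,BIN} and Feldman
\cite{Feldman}. In \cite{BIN} a finite waiting time is obtained, with any
speed $c<1$, for time dependent flows whose spatial averages tend to zero
uniformly. Feldman adapted that method to prove \tref{main}, and we know of no
other earlier proof. Since then, Cooperman \cite{Cooperman} has adapted the
argument of \cite{BIN0} to steady random flows with small divergence, and
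Burago \cite{Burago} has used the result of \cite{BIN} to study when the speed
exceeds $1$.

The proofs in \cite{BIN,Feldman} fill a fixed box in three stages. They bound
the flux through small faces of the box, slice the boundary of the reachable
set, select a good box by the co-area formula, and then analyze a difference
inequality coming from the relative isoperimetric inequality. The expanding
cutoff makes these steps unnecessary. In particular we differentiate only
Lipschitz functions, and need no theory of sets of finite perimeter.

Several ingredients are borrowed. The approximation of the reachable set by
Lipschitz solutions, the use of $|R_t|\ge|B_t|$ to start the growth, and the
device of intersecting forward and backward reachable sets all appear in
\cite{BIN}. \lref{flux} is a bulk version of the cell by cell flux estimate
\cite[Lemma 3.3]{BIN0}. Working on space-time cells, and bounding the time
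derivative through the equation, is taken from \cite{Feldman}. Conical cutoffs
are familiar from Kruzhkov's work on conservation laws \cite{Kruzhkov}, and
the isoperimetric inequality is applied to the intersection of a set with a
ball in De Giorgi's density estimates, see \cite{Maggi}. What we add is the
observation that a cone of speed $1+\ep$ retains the sharp constant in the
volume bound, and that this is enough for reachability.

\section{Notation}

Balls are open, $B_r=B_r(0)$, and $\omega_d=|B_1|$. Cubes are open, with sides
parallel to the axes. The spatial gradient is $\grad$, and the space-time
gradient is $\grad_{t,x}$. The letter $C$ stands for constants which depend
only on $d$. We abbreviate
\[ K=M+2, \qquad R_t=R_t(0,0). \]

We use three classical results. The first is the isoperimetric inequality.
Define the nondecreasing function $I$ by $I(0)=0$ and
$I(v)=d\omega_d^{1/d}v^{1-1/d}$ for $v>0$. If $w$ is Lipschitz with compact
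support in $\R^d$, and $w=1$ on a measurable set $A$, then
\begin{equation}\label{e.iso}
 \int_{\R^d}|\grad w|\,dx\ge I(|A|).
\end{equation}
For $d\ge2$ this follows at once from the sharp Sobolev inequality
$\|\grad w\|_{1}\ge d\omega_d^{1/d}\|w\|_{d/(d-1)}$ \cite{FF}, and for $d=1$
from $\|w'\|_1\ge2\|w\|_\infty$. The second is the Poincar\'e inequality
\cite[Section 7.8]{GT}: for a Lipschitz map $G$ on a space-time cube $Q$ of
side $h$,
\begin{equation}\label{e.poincare}
 \int_Q|G-(G)_Q|\le Ch\int_Q|\grad_{t,x}G| .
\end{equation}
The third is the ergodic theorem \cite[Section 7.1]{JKO}: if $V$ is bounded,
stationary and ergodic, then almost surely
\begin{equation}\label{e.ergodic}
 \lim_{r\to\infty}(V)_{rQ}=\E[V]\quad\hbox{for every cube } Q\subset\R^{1+d},
\end{equation}
where $rQ=\{rz:z\in Q\}$.

\section{General strategy}

Both theorems follow from a single volume estimate, which is proved in
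\sref{flux}.

\begin{proposition}\label{p.volume}
There is $c_0=c_0(d)\in(0,1]$ such that the following holds. Let $V$ satisfy
\eref{standing}, let $0<\ep\le\frac14$, and let
$0<h\le c_0\ep^{2d}K^{-3d-2}$. Suppose that $(0,1)\times B_2$ is covered, up
to a null set, by disjoint cubes $Q$ of side $h$ with $|(V)_Q|\le\ep$. Then
\[ |R_1\cap B_{1+2\ep}|\ge\omega_d(1-\ep)^d . \]
\end{proposition}

\begin{proof}[Proof of \tref{det}]
Choose $\ep_0\in(0,\frac14]$ so that
\begin{equation}\label{e.ep0}
 (1+2\ep_0)^d-(1-\ep_0)^d<\tfrac12(1-c)^d,
\end{equation}
and let $C_0=10c_0^{-1}\ep_0^{-2d}$. We may assume $t\neq t_0$. With
$\lambda=(t-t_0)/2$, of either sign, replace $V$ by
$V(t_0+\lambda\,\cdot\,,x_0+\lambda\,\cdot\,)$. This change of variables
preserves \eref{standing} and controlled trajectories, and divides
$r^*_{N,\ep}$ by $|\lambda|$. So we may assume $(t_0,x_0)=(0,0)$ and
$t=2\ge r^*_{N,\ep}(0,0)$, and we must show that each $y\in B_{2c}$ lies in
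$R_2$.

Since $10>r^*_{N,\ep}(0,0)$, we have $E_N[V;Q_{10}(0,0)]<\ep\le\ep_0$. The
cubes in \eref{en} with $r=10$ have side
$h=10/N\le c_0\ep_0^{2d}K^{-3d-2}$. They tile a cube centered at the origin of
side at least $10(N-1)/N\ge9$, which contains $(0,2)\times B_4$. Hence
\pref{volume}, with $\ep_0$ in place of $\ep$, applies both to $V$ and to the
reversed field $(s,x)\mapsto-V(2-s,y+x)$. For the reversed field, the set
reachable from $(0,0)$ at time $1$ is $R_1(2,y)-y$. By \eref{ep0},
\[ |B_{1+2\ep_0}\setminus R_1(0,0)|<\tfrac12|B_{1-c}|
   \quad\hbox{and}\quad
   |B_{1+2\ep_0}(y)\setminus R_1(2,y)|<\tfrac12|B_{1-c}| . \]
The balls $B_{1+2\ep_0}$ and $B_{1+2\ep_0}(y)$ both contain $B_{1-c}(y/2)$, so
some point $z$ of this smaller ball belongs to $R_1(0,0)\cap R_1(2,y)$. A
controlled trajectory from $(0,0)$ to $(1,z)$, followed by one from $(1,z)$ to
$(2,y)$, shows that $y\in R_2$.
\end{proof}

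\begin{proof}[Proof of \tref{main}]
Take $c=\frac12$. If $M\le\frac12$, every straight path of speed at most
$\frac12$ is a controlled trajectory, and the inclusion holds at all times. If
$M>\frac12$, then $M^{-(d-1)}\le2^{d-1}$ and
$(M+2)^{3d+2}\le4^d5^{3d+2}M^{5d+2}$. So, for a large enough $C(d)\ge1$, the
stated $\ep$ and $N$ satisfy the hypotheses of \tref{det}, which gives the
inclusion.

The cubes in \eref{en} have the form $(t,x)+rQ$, where $Q$ ranges over a
finite family independent of $r$. Since $V$ is bounded, the shift by a fixed
$(t,x)$ changes their averages by $O(1/r)$. By \eref{ergodic}, almost surely
$E_N[V;Q_r(t,x)]\to0$ as $r\to\infty$ for every $(t,x)$, and so $T$ is finite.
\end{proof}

\subsection{Regularity}
The next lemma lets us compute with Lipschitz functions in place of $R_t$. It
is standard, compare \cite[Section 2]{BIN}, and we include the proof.

\begin{lemma}\label{l.reg}
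For $0<t\le1$ we have $|R_t|>0$. Moreover there are Lipschitz functions
$u_k:[0,1]\times\R^d\to[0,1]$ which vanish for $|x|\ge K$, solve \eref{geqn}
almost everywhere, and decrease pointwise to ${\bf 1}_{R_t}(x)$ as
$k\to\infty$.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $V$, and let $Y$ be the trajectory from
$(0,0)$ with zero control. If $|z|\le(1+L)^{-1}$ then $Y_s+sz$ is a controlled
trajectory on $[0,1]$. Hence $R_t$ contains a ball.

Let $D(t,x)$ be the infimum of $|X_0|$ over controlled trajectories on $[0,t]$
with $X_t=x$. A curve is controlled exactly when
$|X_b-X_a-\int_a^bV(s,X_s)\,ds|\le b-a$ for all $a<b$. This condition passes
to uniform limits, so the infimum is attained by Arzel\`a--Ascoli. Thus
$D(t,x)=0$ if and only if $x\in R_t$. For a fixed control $\alpha$ on $[0,1]$,
the map $(t,x)\mapsto X_0$ is Lipschitz by Gronwall's inequality, uniformly in
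$\alpha$. So $D$ is Lipschitz. Also $D(t,x)\ge|x|-(M+1)$.

Set $u=u_k=\max\{1-kD,0\}$ for $k\ge1$. Only the equation remains to be
checked. Splitting trajectories at time $t-s$ gives, for $0<s<t$,
\[ u(t,x)=\sup\{u(t-s,X_{t-s}):\ X\hbox{ controlled},\ X_t=x\}. \]
Here $X_{t-s}=x-s(V(t,x)+a)+O(s^2)$ uniformly in the control, where $a$ is the
mean of the control on $[t-s,t]$ and ranges over $\overline B_1$. At an
interior point where $u$ is differentiable, letting $s\to0$ yields
$\sup_{|a|\le1}\{-\partial_tu-(V+a)\cdot\grad u\}=0$, which is \eref{geqn}.
\end{proof}

Let $u=u_k$, and write $S_t=(0,t)\times\R^d$ for $0<t\le1$. Multiply
\eref{geqn} by a smooth function $\varphi\ge0$, integrate by parts using
$\grad\cdot V=0$, and drop the nonnegative term at time $0$:
\begin{equation}\label{e.weak}
 \int_{\R^d}(\varphi u)(t,x)\,dx\ge\int_{S_t}
 \big(\varphi|\grad u|+u\,\partial_t\varphi+u\,V\cdot\grad\varphi\big).
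\end{equation}
Taking $\varphi=1$ gives $\int_{S_1}|\grad u|\le\omega_dK^d$. The equation
also gives $|\partial_tu|\le(M+1)|\grad u|$. Therefore, uniformly in $k$,
\begin{equation}\label{e.bv}
 \int_{S_1}|\grad_{t,x}u|\le\omega_dK^{d+1}.
\end{equation}

\section{Controlling the flux through a cone}\label{s.flux}

In this section $V$, $\ep$ and $h$ are as in \pref{volume}. The constant
$c_0\le1$ is chosen at the end, and no other constant depends on it. The last
term of \eref{weak} is the flux. To handle it, we show that $V$ acts on slowly
varying functions like a field of size $\ep$.

\begin{lemma}\label{l.flux}
Let $0<t\le1$, and let $G:S_t\to\R^d$ be Lipschitz and vanish for $|x|\ge2$.
Then
\[ \Big|\int_{S_t}V\cdot G\Big|\le\ep\int_{S_t}|G|
   +CMh\Big(\int_{S_t}|\grad_{t,x}G|
   +\sup_{0<s<t}\int_{\R^d}|G(s,x)|\,dx\Big). \]
\end{lemma}

\begin{proof}
If a cube $Q$ of the covering lies in $S_t$, then by \eref{poincare}
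\[ \Big|\int_QV\cdot G\Big|
   =\Big|(V)_Q\cdot\int_QG+\int_QV\cdot\big(G-(G)_Q\big)\Big|
   \le\ep\int_Q|G|+CMh\int_Q|\grad_{t,x}G| . \]
Sum over these cubes. The other cubes meet $S_t$ only at times $s<h$ or
$s>t-h$, so together they contribute at most $2Mh\sup_s\int|G(s,x)|\,dx$.
\end{proof}

\subsection{Volume growth in the cone}
Define
\[ \rho(t)=\ep+(1+\ep)t, \qquad m(t)=|R_t\cap B_{\rho(t)}|, \qquad
   F(t)=\int_0^tI(m(s))\,ds . \]
We also fix a short time $\tau$ and a width $\delta$ for the cutoff:
\begin{equation}\label{e.delta}
 \tau=\ep/K, \qquad \delta=(hK^{d+2})^{1/2}\le c_0^{1/2}\tau^d\le\ep .
\end{equation}
Controlled trajectories have speed at most $M+1<K$. So for $0<t\le\tau$ we
have $R_t\subset B_\ep$, and $m(t)=|R_t|>0$.

\begin{lemma}\label{l.growth}
There is $C_1=C_1(d)$ such that
\[ m\ge F\ \hbox{ on }(0,\tau] \qquad\hbox{and}\qquad
   m\ge F-C_1\delta\ \hbox{ on }(0,1]. \]
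\end{lemma}

\begin{proof}
Let $u=u_k$. Since $u(s,\cdot)=1$ on $R_s$, \eref{weak} with $\varphi=1$ and
\eref{iso} give $\int u(t,x)\,dx\ge F(t)$. Letting $k\to\infty$ we get
$|R_t|\ge F(t)$, which proves the first claim.

For the second, fix a smooth nonincreasing function $\chi$, equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$, and take
\[ \varphi(t,x)=\chi\Big(\frac{|x|-\rho(t)}{\delta}\Big),
   \qquad\hbox{so that}\qquad \partial_t\varphi=(1+\ep)|\grad\varphi| . \]
At each time $t\in[0,1]$, $\grad\varphi$ is supported in the shell
$\rho(t)\le|x|\le\rho(t)+\delta$. This shell lies in $B_2\setminus B_\delta$
and has volume at most $C\delta$. On it $|\grad\varphi|\le C\delta^{-1}$ and
$|\grad_{t,x}\grad\varphi|\le C\delta^{-2}$. By \eref{bv}, the field
$G=u\grad\varphi$ therefore satisfies
\[ \sup_{0<s<1}\int_{\R^d}|G(s,x)|\,dx\le C, \qquad
   \int_{S_1}|\grad_{t,x}G|\le CK^{d+1}\delta^{-1}. \]
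Since $hK^{d+2}\delta^{-1}=\delta$, \lref{flux} gives
\[ \int_{S_t}u\,V\cdot\grad\varphi\ge-\ep\int_{S_t}u|\grad\varphi|-C\delta . \]
Insert this in \eref{weak}. The extra speed $\ep$ of the cone cancels the
first term on the right, and we are left with
\begin{align*}
 \int_{\R^d}(\varphi u)(t,x)\,dx
 &\ge\int_{S_t}\big(\varphi|\grad u|+u|\grad\varphi|\big)-C\delta\\
 &\ge\int_{S_t}|\grad(\varphi u)|-C\delta\ \ge\ F(t)-C\delta .
\end{align*}
The last step is \eref{iso}, because $(\varphi u)(s,\cdot)=1$ on
$R_s\cap B_{\rho(s)}$. As $k\to\infty$, the left side converges to
$\int_{R_t}\varphi(t,x)\,dx$, which is at most $m(t)+C\delta$.
\end{proof}

\subsection{Integrating the growth inequality}
The volume gained by time $\tau$ is enough to pay for the error $C_1\delta$
once and for all.

\begin{proof}[Proof of \pref{volume}]
Suppose that $H$ is Lipschitz and positive on $(a,b]$, and that $H'\ge I(H)$
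almost everywhere. Then $(H^{1/d})'\ge\omega_d^{1/d}$ almost everywhere, and so
\begin{equation}\label{e.ode}
 H(b)\ge\omega_d(b-a)^d .
\end{equation}
We use this twice. The function $F$ is Lipschitz and nondecreasing, with
$F'=I(m)$ almost everywhere. On $(0,\tau]$ it is positive, because $m$ is, and
$F'\ge I(F)$ by \lref{growth}. Hence $F(\tau)\ge\omega_d\tau^d$.

Now fix $c_0\in(0,1]$ with $C_1c_0^{1/2}<\omega_d$. By \eref{delta}, the
function $H=F-C_1\delta$ is positive on $[\tau,1]$. By \lref{growth} we have
$m\ge H$ there, and so $H'=I(m)\ge I(H)$. From \eref{ode} we conclude that
\[ |R_1\cap B_{1+2\ep}|=m(1)\ge H(1)\ge\omega_d(1-\tau)^d
   \ge\omega_d(1-\ep)^d . \qedhere \]
\end{proof}

\end{document}
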